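# Approximate Single Crossing in Large Auctions through Pairwise Water-Filling

Claude

*Autonomous unpublished manuscript*

## Abstract

When bidders' values depend on one another's private signals, a truthful auction may have to give up most of the optimal welfare. Two restrictions are known to limit the loss. With $n$ bidders, $c$-single crossing permits an $O(c\log n)$ approximation. A bound $d$ on complementarities among signals permits an $O(d)$ approximation. We study what the two restrictions achieve together.

Our main result is an $O(c\log d)$ approximation, independent of the number of bidders and of signals. For fixed $c$, this improves the dependence on $d$ exponentially. The guarantee holds profile by profile: a single auction, which knows neither $c$ nor $d$, is truthful for all monotone valuations, and its ratio depends only on two quantities measured at the realized signals. Its main ingredient is a water-filling rule built from antisymmetric pairwise comparisons, which is feasible however strongly the bidders influence each other.

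When $c$ and $d$ are known global bounds, we give a universally truthful auction with ratio $c\,(e+\ln((d+1)/c))$ for $c\le d+1$. This is optimal up to a factor $O(1+\log((d+1)/c))$. We do not determine whether that factor is necessary.

## 1 Introduction

In many auctions, information held by one bidder matters to her rivals. A geological survey commissioned by one firm may show that a drilling right is worth even more to a competitor. The interdependent values model [MW82] captures this by giving each bidder a private signal and a publicly known valuation function of all signals. Awarding the item to the highest value is then generally not truthful, because a bidder can lose by reporting good news. With $n$ bidders and no further assumptions, no truthful auction beats the factor $n$ of a uniform lottery [EFFG18].

There are two main ways around this barrier. The first limits how much a signal can help a rival compared with its owner. Under *$c$-single crossing*, Eden, Feldman, Fiat and Goldner [EFFG18] obtained a factor $O(c^{3/2}\sqrt n)$, and Feldman [F26] recently improved this to $O(c\log n)$. The second limits complementarities among signals. For *$d$-SOS* valuations, and more generally for *$d$-self-bounding* valuations, a factor $O(d)$ is achievable [EFFGK19, EFGMM23].

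**We study how the cost of truthfulness under approximate single crossing depends on the complementarity of signals.** When both restrictions hold, the results above give $O(\min\{d,\,c\log n\})$, while an example of [EFFG18] gives a lower bound of $\Omega(\min\{c,d\})$. For fixed $c$ and a large market, this leaves a gap that is linear in $d$.

The difficulty comes from crowds. Feldman's auction earns the gap between the two highest values in a random sample, so it does poorly when very many bidders have similar high values. One would like to spread the item over such a crowd. However, the crowd must be separated from the many bidders with low values, and a winner who raises her signal can change who belongs to it.

### 1.1 Our contributions

We show that a crowd can be served truthfully as soon as it outnumbers the influence that bidders have on one another. The crowds that remain are small enough to cost only a logarithmic factor.

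**Measuring interdependence at a profile.** To *erase* a signal is to lower it to its minimum. We attach two numbers to each signal profile $s$.

- The *spillover* $c(s)$ bounds the loss that erasing a bidder's signal causes to a rival, relative to that bidder's own value.
- The *sensitivity* $d(s)$ bounds the sum of the losses that one bidder suffers from single erasures, relative to the optimal welfare.

The two global assumptions imply $c(s)\le c$ and $d(s)\le d$. The local quantities can be much smaller, and they say nothing about erasing several signals at once.

**Designing an allocation rule for crowds.** In the eating mechanism of Eden, Feldman, Mauras and Mohan [EFMM24], each bidder's share is computed by a separate water-filling process in which her signal is erased from her rivals' values. These shares can sum to more than one, so they are scaled down using a global assumption on the valuations.

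We instead compare bidders $i$ and $k$ by erasing each one's signal from the other's value. The comparisons are antisymmetric, and this alone makes the shares sum to at most one. Interdependence can then waste probability but cannot break feasibility. We call the resulting rule **Pairwise Water-Filling** (PW). Mixing it with a variant of Feldman's rule gives our main result.

**Theorem 1 (Informal).** *One auction is truthful in expectation for all monotone valuations and has approximation ratio $O(c(s)\log(2+d(s)))$ at every profile $s$.*

Since $d(s)\le n-1$ always holds, this also recovers the ratio $O(c\log n)$. With global bounds available, a simpler argument gives universal truthfulness and better constants.

**Theorem 2 (Informal).** *For $c$-single crossing, $d$-self-bounding valuations, let $\bar c=\min\{c,d+1\}$. The optimal ratio lies between $\bar c/2$ and $\bar c\,(e+\ln((d+1)/\bar c))$, and a universally truthful auction attains the upper bound.*

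**What remains open.** These bounds match up to a constant when $d=O(c)$. Otherwise they reduce the gap from order $d/c$ to order $\log(d/c)$, but they do not close it. In particular, we do not answer Feldman's question of whether $c$-single crossing alone permits a ratio that depends only on $c$.

### 1.2 Further extensions

**Deterministic auctions.** For $d$-SOS valuations we give a deterministic $(1+cd)$-approximation. This extends, up to an additive 1, Feldman's deterministic bound for $d=1$.

**Several units.** Theorem 2 extends to identical units and unit-demand bidders, at an additional factor of $e/(e-1)$.

### 1.3 Other related work

Exact single crossing permits efficient truthful auctions [DM00, RT16]. For SOS valuations, the case $d=1$, Eden et al. [EFFGK19] gave a 4-approximation by random sampling. Later improvements appear in [AT21, LSZ22, F26]. Private valuation functions are studied in [EGZ22, EFGMM23, EFMM24], and non-monotone valuations in [LMX26]. Our auctions need public, monotone valuations.

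Several of our ingredients come from earlier work.

- The rule that selects the bidder whose erasure most weakens her rivals is Feldman's [F26], as is the telescoping of sample gaps in Section 5.
- Randomly rounding values to powers of two is used in [EFGMM23].
- Chawla and Jagadeesan [CJ22] showed that water-filling can be stable under multiplicative changes in values while keeping a constant fraction of the optimum, however many bidders there are. We rely on the same feature, in the logarithmic form of [EFMM24].
- Obtaining feasibility from antisymmetric pairwise comparisons goes back to the impartial division rules of de Clippel, Moulin and Tideman [dCMT08].

### 1.4 Outline for the rest of the paper

Section 2 presents the model. Section 3 describes the auction and derives the main theorem from two lemmas, which are proved in Section 4. Section 5 gives the universally truthful auction and the lower bounds. Section 6 contains the extensions.

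## 2 Interdependent Auctions and Sensitivity

One item is sold to $n\ge2$ bidders. Bidder $i$ has a private signal $s_i$ from a finite ordered set with least element $0$. Her value is $v_i(s)\ge0$, where the function $v_i$ is public. Except in Section 5.3, each $v_i$ is nondecreasing in every coordinate.

We write $s^{-R}$ for $s$ with the signals in $R$ set to $0$, and $s^{-i}$ for $s^{-\{i\}}$. We let $V(s)=\max_i v_i(s)$ and $H_m=\sum_{a=1}^m 1/a$.

**Truthfulness.** An allocation rule gives probabilities $x_i(s)\ge 0$ with $\sum_i x_i(s)\le1$. It is *monotone* if each $x_i$ is nondecreasing in $s_i$. Every monotone rule has payments that make it ex-post truthful and individually rational in expectation [RT16]; see Appendix A. A lottery over deterministic monotone rules, drawn independently of the reports, is *universally truthful*.

Conversely, adding two incentive constraints shows that truthfulness in expectation requires the following: if a change of $s_i$ strictly increases $v_i$, it does not decrease $x_i$.

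**Social welfare.** The welfare at $s$ is $\sum_i x_i(s)v_i(s)$. The rule has *ratio $\alpha$ at $s$* if its welfare is at least $V(s)/\alpha$.

**Definition 3.** The valuations are **$c$-single crossing**, for $c\ge1$, if whenever $s'$ is obtained from $s$ by raising $s_i$,
$$v_j(s')-v_j(s)\le c\,\big(v_i(s')-v_i(s)\big)\quad\text{for all } j.$$
They are **$d$-self-bounding**, for $d\ge1$, if for all $s$ and $j$,
$$\sum_{k\ne j}\big(v_j(s)-v_j(s^{-k})\big)\le d\,v_j(s).$$

**Definition 4.** Fix a profile $s$ with $V=V(s)>0$.

- The **spillover** $c(s)$ is the least $c\ge1$ such that $v_j(s)-v_j(s^{-i})\le c\,v_i(s)$ for all $i\ne j$. It is $\infty$ if no such $c$ exists.
- The **sensitivity** is $d(s)=\frac1V\max_j\sum_{k\ne j}\big(v_j(s)-v_j(s^{-k})\big)$.
- The **crowd** is the set of bidders with $v_j(s)\ge V/2$. Its size is $m(s)$.

Profiles with $V(s)=0$ satisfy every guarantee, and we ignore them.

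### 2.1 Sensitivity and valuation classes

A valuation is *$d$-SOS* if the gain from raising one signal is at most $d$ times the gain from the same raise at any lower profile of the other signals [EFFGK19].

**Fact 5.** *Under $c$-single crossing, $c(s)\le c$. For $d$-self-bounding valuations, $d(s)\le d$. Moreover, $d$-SOS valuations are $d$-self-bounding. So are polynomials with nonnegative coefficients, in nonnegative signals, whose monomials each involve at most $d$ signals.*

*Proof.* The first two claims follow from the definitions, using $v_i(s^{-i})\ge 0$.

For a $d$-SOS valuation $v$, raise the signals from $0$ to $s$ one at a time. The increment at coordinate $k$ is at least $(v(s)-v(s^{-k}))/d$, and the increments sum to at most $v(s)$.

For a polynomial, each monomial is affected by at most $d$ of the erasures. ∎

## 3 The Pairwise Water-Filling algorithm and our results

For $i\ne k$, let $w_{ik}=v_i(s^{-k})$, and define
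$$\rho_{ik}=\ln(w_{ik}/w_{ki})\ \text{ truncated to }[-1,1].$$
If exactly one of the two numbers is zero, we set $\rho_{ik}=\pm1$ in favor of the positive one. If both are zero, we set $\rho_{ik}=0$. In all cases $\rho_{ik}=-\rho_{ki}$.

The rule $\mathrm{PW}_\beta$ has a *slope* $\beta>0$. It has two equivalent descriptions.

**Formulation 1.** Bidder $i$ supposes that if her share is $z$, then rival $k$ gets $(z-\beta\rho_{ik})^+$. Let $z_i$ be the unique real solution of
$$z+\sum_{k\ne i}(z-\beta\rho_{ik})^+=1. \tag{1}$$
She receives $x_i=z_i^+$.

**Formulation 2.** The left side of (1) is the maximum of $|A|z-\beta\sum_{k\in A\setminus\{i\}}\rho_{ik}$ over sets $A\ni i$. Hence
$$z_i=\min_{A\ni i}\ \frac{1+\beta\sum_{k\in A\setminus\{i\}}\rho_{ik}}{|A|}. \tag{2}$$
The minimum can be found by sorting the numbers $\rho_{ik}$ and checking prefixes.

For small crowds we use a rounded version of Feldman's rule.

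**Algorithm 1 (Pivot).**

1. Draw a uniformly random order of the bidders and, independently, a uniform $u\in[0,1)$.
2. Define the *level* of a value $y$ as $\lfloor\log_2y+u\rfloor$, with level $-\infty$ for $y=0$.
3. The *key* $K_j(s)$ is the level of $v_j(s)$ together with $j$'s position. A higher level gives a larger key. Within a level, an earlier position gives a larger key.
4. Let $h_i=\max_{j\ne i}K_j(s^{-i})$. Give the item to the bidder with the smallest $h_i$, breaking ties by index.

Both rules use only the $n(n-1)$ numbers $w_{ik}$.

### 3.1 Incentive compatibility

**Lemma 6.** *For all monotone valuations, $\mathrm{PW}_\beta$ is feasible and monotone, and Pivot is monotone for every outcome of its random choices.*

*Proof.* Let $A=\{i:z_i>0\}$. If $A$ is empty, feasibility is immediate. Otherwise apply (2) with this set to each $i\in A$ and add. The terms $\rho_{ik}$ cancel in pairs, so $\sum_i x_i\le1$.

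Raising $s_i$ weakly raises $w_{ik}$ and leaves $w_{ki}$ unchanged. Thus every $\rho_{ik}$ weakly increases, and by (2) so does $z_i$.

In Pivot, raising $s_i$ leaves $h_i$ unchanged and weakly raises every other $h_k$. So a winner keeps winning. ∎

### 3.2 Choosing the slope

A large slope excludes low values more sharply but amplifies the influence of each signal. The next lemma shows that there is a good slope whenever $m(s)\ge24\,d(s)$. It does not involve the spillover.

**Lemma 7.** *If $\beta\, m(s)\ge2$ and $12\beta\, d(s)\le1$, then $\mathrm{PW}_\beta$ has welfare at least $V(s)/6$ at $s$.*

We cannot choose $\beta$ as a function of the reports, since that could break monotonicity. We therefore draw it from a doubly exponential sequence.

**Algorithm 2 (The combined auction).** With probability $1/2$, run Pivot. For each integer $r\ge1$ with $2^{2^r}\le n$, run $\mathrm{PW}_{\beta_r}$ with probability $2^{-r-1}$, where $\beta_r=2^{-2^r}$. With the remaining probability, keep the item.

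### 3.3 The social welfare of the combined auction

The second lemma handles small crowds. It does not involve the sensitivity.

**Lemma 8.** *Pivot has expected welfare at least $V(s)/(6\,c(s)\,H_{m(s)})$ at $s$.*

**Theorem 9.** *For all monotone valuations, Algorithm 2 is monotone. Its ratio at every profile $s$ is at most*
$$40\,c(s)\,\ln\big(12\,d(s)+4\big).$$

*Proof.* Monotonicity follows from Lemma 6. Write $c,d,m,V$ for the quantities at $s$, and let $D=12d+4\ge 4$.

**Case 1: $m<2D^2$.** Then $H_m\le1+\ln2+2\ln D\le3.3\ln D$. Pivot runs with probability $1/2$, so Lemma 8 gives ratio at most $12cH_m\le40c\ln D$.

**Case 2: $m\ge2D^2$.** Let $r\ge1$ be least with $2^{2^r}\ge D$. Then $2^{2^r}\le D^2\le m/2\le n$, so the auction uses the slope $\beta_r$. This slope satisfies $\beta_rm\ge2$ and $12\beta_rd\le1$. It is chosen with probability $2^{-r-1}\ge1/(4\log_2D)$. By Lemma 7, the ratio is at most $24\log_2D\le40\ln D$. ∎

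By Fact 5, the ratio is $O(c\log(d+1))$ for $c$-single crossing, $d$-self-bounding valuations. Because the guarantee is local, a bound on the average sensitivity also suffices.

**Corollary 10.** *Suppose the valuations are $c$-single crossing and $s$ has any distribution with $\mathbb E[V]>0$. Let $\bar d=\mathbb E[V(s)d(s)]/\mathbb E[V(s)]$. Then Algorithm 2 has expected welfare at least $\mathbb E[V]/(40c\ln(12\bar d+4))$.*

*Proof.* Apply Jensen's inequality to the convex function $d\mapsto1/\ln(12d+4)$, under the distribution reweighted by $V$. ∎

## 4 An analysis of Pairwise Water-Filling and Pivot

Throughout this section we fix $s$ and write $v_j,V,c,d,m$ for the quantities at $s$.

To see the idea behind Lemma 7, suppose first that no signal affects a rival, and ignore truncation. Then $\rho_{ik}=\ln v_i-\ln v_k$, and all bidders solve the same water-filling problem. Their shares are $\beta(\ln v_i-\lambda)^+$ for a common level $\lambda$. A large crowd keeps this level high, so low values get nothing no matter how numerous they are.

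In general the bidders solve different problems. We compare their shares with an ideal water-filling of mass $1/2$. The other half of the mass absorbs the errors caused by erasures.

**Proof of Lemma 7.** Let $\lambda$ be the unique number such that
$$y_j=\beta(\ln v_j-\lambda)^+\qquad\text{satisfies}\qquad\sum_jy_j=\tfrac12,$$
where $y_j=0$ if $v_j=0$. The crowd contributes at least $\beta m(\ln(V/2)-\lambda)$ to this sum. Since $\beta m\ge2$,
$$\lambda\ge\ln V-\ln2-\tfrac14,\qquad\text{so}\qquad e^\lambda>V/2.57. \tag{3}$$
It suffices to show that $x_j\ge y_j$ for all $j$. Every bidder with $y_j>0$ has value above $e^\lambda$, so the welfare is then at least $e^\lambda/2\ge V/6$.

Fix $j$ with $y_j>0$ and let $\Delta=\ln v_j-\lambda$. By (3), $0<\Delta\le\ln2+\frac14<1$. For $k\ne j$, let $\delta_k=1-w_{jk}/v_j\in[0,1]$. We claim that
$$(\Delta-\rho_{jk})^+\le(\ln v_k-\lambda)^++2.32\,\delta_k. \tag{4}$$
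The left side is at most 2, because $\rho_{jk}\ge-1$. There are three cases.

**Case 1: $\rho_{jk}=1$.** The left side is zero.

**Case 2: $w_{jk}=0$.** Then $\delta_k=1$, and the right side exceeds 2.

**Case 3: $\rho_{jk}<1$ and $w_{jk}>0$.** Then $w_{kj}>0$, and
$$\rho_{jk}\ge\ln(w_{jk}/w_{kj})\ge\ln v_j+\ln(1-\delta_k)-\ln v_k .$$
Therefore
$$(\Delta-\rho_{jk})^+\le(\ln v_k-\lambda)^++\min\{2,\,-\ln(1-\delta_k)\}.$$
By convexity of $-\ln(1-\delta)$, the minimum is at most $2\delta_k/(1-e^{-2})\le2.32\,\delta_k$. This proves (4).

By the definition of sensitivity and (3), we have $\sum_{k\ne j}\delta_k\le dV/v_j\le2.57\,d$. Multiplying (4) by $\beta$ and summing gives
$$y_j+\sum_{k\ne j}(y_j-\beta\rho_{jk})^+\ \le\ \sum_ky_k+2.32\cdot2.57\,\beta d\ \le\ \tfrac12+6\beta d\ \le\ 1.$$
The left side of (1) is strictly increasing in $z$, so $z_j\ge y_j$. ∎

**Proof of Lemma 8.** Assume $c<\infty$, since otherwise there is nothing to prove. Let $\theta$ be the lower endpoint of the level containing $V$. Then $\log_2(V/\theta)$ is uniform on $[0,1)$. So $\theta$ has density $1/(\theta\ln2)\ge1/(V\ln2)$ on $(V/2,V]$, and it is independent of the order.

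Let $j$ be the earliest bidder with $v_j\ge\theta$. She has the largest key at $s$, so $h_j<K_j(s)$. If the winner $i$ is not $j$, then
$$K_j(s^{-i})\le h_i\le h_j<K_j(s).$$
This means that $v_j(s^{-i})<\theta$, and hence $c\,v_i\ge v_j-v_j(s^{-i})>v_j-\theta$. So the winner has value at least $(v_j-\theta)/c$. The same bound holds if the winner is $j$.

Now fix the order. Call a member of the crowd a *record* if her value strictly exceeds the values of all earlier members. Let the record values be $r_1<\dots<r_N=V$, and put $r_0=V/2$. For $\theta\in(r_{a-1},r_a]$, bidder $j$ is the $a$-th record. By Cauchy–Schwarz,
$$\mathbb E_\theta[v_j-\theta]\ \ge\ \frac1{V\ln2}\sum_{a=1}^N\frac{(r_a-r_{a-1})^2}{2}\ \ge\ \frac{V}{8N\ln2}.$$

Rank the crowd by decreasing value, breaking ties arbitrarily. The member of rank $a$ can be a record only if she precedes all members ranked above her, which has probability $1/a$. Thus $\mathbb E[N]\le H_m$, and Jensen's inequality gives $\mathbb E[1/N]\ge1/H_m$. The lemma follows because $8\ln2<6$. ∎

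## 5 Near-optimality

### 5.1 A universally truthful auction under global bounds

If the valuations are self-bounding at *every* profile, we can erase many signals at once. This lets the random sampling rule of [EFFGK19] take the place of PW. That substitution is unavailable in Theorem 9, because a value may survive every single erasure and vanish after two.

**Theorem 11.** *Suppose the valuations are $c$-single crossing and $d$-self-bounding, and let $\bar c=\min\{c,d+1\}$. There is a universally truthful auction whose ratio at every profile is at most*
$$\bar c\left(e+\ln\frac{d+1}{\bar c}\right).$$

*Proof.* Fix $s$, and rank the bidders so that their values are $y_1\ge\dots\ge y_n$. Put $y_{n+1}=0$. Let $R_q$ contain each bidder independently with probability $q$. The expected maximum value in $R_q$ is
$$M(q)=\sum_{a=1}^n(y_a-y_{a+1})\big(1-(1-q)^a\big).$$
This function is concave, with $M(0)=0$ and $M(1)=V(s)$. We combine two rules, each of which keeps the item if its sample is empty.

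**The gap rule** [F26]. Draw $R_q$. Select the $i\in R_q$ that minimizes $\max_{j\in R_q\setminus\{i\}}v_j(s^{-i})$, breaking ties by index. A lone sampled bidder wins. The rule is monotone by the same argument as for Pivot.

Let $a\ge b$ be the two highest sampled values, counting missing ones as zero. The highest sampled bidder has objective at most $b$. So any other winner's erasure lowers that bidder's value by at least $a-b$. In either case, the winner has value at least $(a-b)/c$.

The gap $a-b$ is the length of the set of thresholds exceeded by exactly one sampled value. Its expectation is therefore
$$\sum_{t=1}^n(y_t-y_{t+1})\,tq(1-q)^{t-1}=qM'(q).$$
For $q_0<1$, draw $q\in[q_0,1]$ with density proportional to $1/q$. The expected welfare is then at least
$$\frac{V(s)-M(q_0)}{c\ln(1/q_0)}. \tag{5}$$

**The sampling rule** [EFFGK19]. Let $p=1/(d+1)$ and draw $R=R_p$. Give each $j\in R$ the score $v_j(s^{-(R\setminus\{j\})})$, and select the highest score, breaking ties by index. Raising a signal changes no other sampled bidder's score, so the rule is monotone.

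Condition on $j$ being the highest-ranked sampled bidder, and let $L$ be the set of bidders ranked below her. For $T\subseteq L$, let $f(T)=v_j(s^{-(L\setminus T)})$. Let $F(\pi)=\mathbb E f(T)$, where $T$ contains each member of $L$ independently with probability $\pi$. The self-bounding property gives
$$\pi F'(\pi)=\mathbb E\sum_{k\in T}\big(f(T)-f(T\setminus\{k\})\big)\le d\,F(\pi).$$
So $F(\pi)/\pi^d$ is nonincreasing on $(0,1]$. The conditional expected score of $j$ is
$$F(1-p)\ge(1-p)^dF(1)\ge v_j(s)/e.$$
The winner's value is at least her own score, which is at least $j$'s score. Hence the expected welfare is at least $M(p)/e$.

**The mixture.** Put $q_0=\bar c/(d+1)\in[p,1]$. By concavity, $M(p)\ge M(q_0)/\bar c$.

Run the sampling rule and the gap rule with probabilities proportional to $A=e\bar c$ and $B=c\ln(1/q_0)$. If $q_0=1$, only the sampling rule is used. By (5), the expected welfare is at least
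$$\frac{M(q_0)+\big(V(s)-M(q_0)\big)}{A+B}=\frac{V(s)}{A+B}.$$
Finally, $B=\bar c\ln((d+1)/\bar c)$ both when $c\le d+1$ and when $c>d+1$. ∎

### 5.2 A lower bound

The example of [EFFG18], with $d+1$ bidders, lies in our class. We include the short argument; see also [F26, Proposition 2.7].

**Proposition 12.** *For every $c\ge1$ and integer $d\ge1$, there are $c$-single crossing, $d$-self-bounding valuations on which every auction that is truthful in expectation has ratio at least $\frac12\min\{c,d+1\}$.*

*Proof.* Take $n=d+1$ bidders with binary signals and
$$v_i(s)=\prod_{k\ne i}s_k+s_i/c.$$
Raising $s_i$ adds $1/c$ to $v_i$ and at most $1$ to any rival's value. Each of the $d$ erasures removes at most $v_i(s)$ from $v_i$. So both assumptions hold.

At the all-ones profile, some bidder $i$ has $x_i\le1/n$. By truthfulness, $x_i\le 1/n$ also after her signal is lowered. At that profile she has value $1$ and everyone else has value $1/c$. The welfare is at most $1/n+1/c$. ∎

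Theorem 11 and Proposition 12 together give Theorem 2.

### 5.3 Monotone valuations are necessary

Both of our auctions rely on the fact that raising a signal never lowers a value. Without it, even an arbitrarily small relaxation of single crossing allows no nontrivial guarantee.

**Proposition 13.** *For every $c>1$ there are non-monotone valuations with the following properties.*

1. *Any change of $s_i$ changes each $v_j$ by at most $c$ times the change in $v_i$, in absolute value.*
2. *Every auction that is truthful in expectation has ratio at least $n$ at some profile, and at that profile no change of a single signal lowers another bidder's value.*

*Proof.* Signals are binary. Let $v_i(0)=1$ for all $i$, and let $v_i(s)=(1-1/c)s_i$ for $s\ne0$.

A change of $s_i$ affects rivals only when it moves between $0$ and the unit vector $e_i$. That move changes $v_i$ by $1/c$ and each rival's value by $1$. This proves the first property.

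Since $v_i(0)>v_i(e_i)$, truthfulness gives $x_i(e_i)\le x_i(0)$. So $x_i(e_i)\le1/n$ for some $i$. At $e_i$, only bidder $i$ has positive value, and no rival's signal affects it. ∎

## 6 Deterministic and multi-unit auctions

Feldman [F26] gives a deterministic $c$-approximation for SOS valuations by rewarding each bidder for the contribution of her own signal. A different reward handles $d$-SOS valuations.

**Proposition 14.** *For $c$-single crossing, $d$-SOS valuations, there is a deterministic truthful auction with ratio $1+cd$.*

*Proof.* Select the bidder with the highest score $v_i(s)+cd\,v_i(s_i,0_{-i})$, breaking ties by index.

Suppose raising $s_i$ increases $v_i(s_i,0_{-i})$ by $\eta$. By single crossing at $0_{-i}$ and the $d$-SOS property, each rival's score increases by at most $cd\eta$. Bidder $i$'s score increases by at least $cd\eta$. So the rule is monotone.

Each score lies between the bidder's value and $1+cd$ times that value, which gives the ratio. ∎

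**Corollary 15.** *With $k$ identical units and unit-demand bidders, Theorem 11 holds with its ratio multiplied by $e/(e-1)$.*

*Proof.* Assign the bidders independently and uniformly to $k$ groups. In each group, sell one unit by Theorem 11, treating outside signals as fixed parameters. A group with one bidder simply serves her. Both assumptions hold within each group, and the overall rule is a lottery over deterministic monotone rules.

Any $a\le k$ bidders occupy $k(1-(1-1/k)^a)\ge(1-1/e)a$ groups in expectation. Apply this, for each threshold, to those of the $k$ highest bidders whose values exceed it, and integrate over thresholds. The expected sum of the group maxima is at least $(1-1/e)$ times the optimum. ∎

## 7 Future work

The main remaining question is whether the logarithm in Theorems 9 and 11 is needed. Lemmas 7 and 8 narrow down where a lower bound could come from: it must use profiles whose crowd is large but not much larger than the sensitivity. It would also be interesting to make the profile-wise guarantee universally truthful, and to extend it to general matroid constraints.

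## References

- **[AT21]** A. Amer and I. Talgam-Cohen. Auctions with interdependence and SOS: Improved approximation. SAGT 2021.
- **[CJ22]** S. Chawla and M. Jagadeesan. Individual fairness in advertising auctions through inverse proportionality. ITCS 2022.
- **[dCMT08]** G. de Clippel, H. Moulin and N. Tideman. Impartial division of a dollar. *Journal of Economic Theory*, 2008.
- **[DM00]** P. Dasgupta and E. Maskin. Efficient auctions. *Quarterly Journal of Economics*, 2000.
- **[EFFG18]** A. Eden, M. Feldman, A. Fiat and K. Goldner. Interdependent values without single-crossing. EC 2018.
- **[EFFGK19]** A. Eden, M. Feldman, A. Fiat, K. Goldner and A. R. Karlin. Combinatorial auctions with interdependent valuations: SOS to the rescue. EC 2019.
- **[EFGMM23]** A. Eden, M. Feldman, K. Goldner, S. Mauras and D. Mohan. Constant approximation for private interdependent valuations. FOCS 2023.
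- **[EFMM24]** A. Eden, M. Feldman, S. Mauras and D. Mohan. Private interdependent valuations: New bounds for single-item auctions and matroids. EC 2024.
- **[EGZ22]** A. Eden, K. Goldner and S. Zheng. Private interdependent valuations. SODA 2022.
- **[F26]** M. Feldman. When your signal matters to a rival: Truthful auctions with interdependent values. arXiv:2612.01633, 2026.
- **[LMX26]** P. Loiseau, S. Mauras and M. Xu. Complexity of auctions with interdependence. arXiv:2603.18668, 2026.
- **[LSZ22]** P. Lu, E. Sun and C. Zhou. Better approximation for interdependent SOS valuations. WINE 2022.
- **[MW82]** P. Milgrom and R. Weber. A theory of auctions and competitive bidding. *Econometrica*, 1982.
- **[RT16]** T. Roughgarden and I. Talgam-Cohen. Optimal and robust mechanism design with interdependent values. *ACM Transactions on Economics and Computation*, 2016.

## A Payment Rule

Fix a monotone rule, a bidder $i$ and the other reports. List her signals as $t_0<t_1<\cdots$. Let $\xi_b\ge0$ be the increase in $x_i$ from $t_{b-1}$ to $t_b$, with $\xi_0=x_i(t_0,s_{-i})$. For the report $t_a$, charge
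$$\sum_{b\le a}\xi_b\,v_i(t_b,s_{-i}).$$
If her true signal is $t$, her expected utility from this report is
$$\sum_{b\le a}\xi_b\big(v_i(t,s_{-i})-v_i(t_b,s_{-i})\big).$$
The terms with $t_b\le t$ are nonnegative and the others are nonpositive. Truthful reporting therefore maximizes her utility and makes it nonnegative.
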